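\documentclass[a4paper,12pt]{amsart}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tp}{\mathsf{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\perf}{perf}
\DeclareMathOperator{\pvd}{pvd}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\module}{mod}
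\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Triv}{Triv}
\DeclareMathOperator{\grend}{end}

\title[Calabi--Yau completions]{The reconstruction problem for Calabi--Yau completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over any field, we construct infinitely many finite-dimensional algebras of finite global dimension, no two of which are derived equivalent, whose $n$-Calabi--Yau completions are Morita equivalent for every integer $n$. The construction rests on the Koszul duality between Calabi--Yau completions and trivial extension algebras. In the opposite direction, we show that an algebra all of whose gradings are inner is determined up to derived equivalence by its $n$-Calabi--Yau completion for any single $n \ne 0, 1$.
\end{abstract}

\maketitle

\section{Introduction}

A dg algebra $A$ over a field $k$ is \emph{smooth} if it is perfect as a bimodule over itself. For such an algebra and an integer $n$, Keller \cite{Ke11} defined the \emph{$n$-Calabi--Yau completion} as the derived tensor algebra
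\begin{align}
 \Pi_n(A) \coloneqq T_A(\Theta_A[n-1]),
 \qquad
 \Theta_A \coloneqq \hom_{A^{\mathrm{e}}}(A, A^{\mathrm{e}}).
\end{align}
It plays the role of a shifted cotangent bundle in noncommutative geometry. Derived preprojective algebras are examples, and the quotient $\perf \Pi_n(A) / \pvd \Pi_n(A)$ by the modules with finite-dimensional cohomology is the generalized $(n-1)$-cluster category \cite{Am, Guo}. When $A$ has finite-dimensional cohomology, the Koszul dual of $\Pi_n(A)$ is the trivial extension algebra
\begin{align}
 \Triv_n(A) \coloneqq A \ltimes DA[-n],
 \qquad
 D \coloneqq \Hom_k(-,k).
\end{align}

We write $A \sim B$ if two dg algebras are Morita equivalent, that is, if $\perf A$ and $\perf B$ are quasi-equivalent. For ordinary algebras, this is derived equivalence. By \cite[Proposition 4.2]{Ke11}, the relation $A \sim B$ implies $\Pi_n(A) \sim \Pi_n(B)$ for all $n$. This paper is about the converse.

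For a few small values of $n$, the converse is known to fail. All acyclic orientations of a cycle have the same $2$-Calabi--Yau completion. Algebras with isomorphic trivial extensions $\Triv_0$ are described in \cite{Wa, FP}. The case $n=3$ is the subject of the work of Amiot and Oppermann \cite{AO14}, who asked how much of an algebra of global dimension at most two is remembered by its cluster category, and related the answer to derived equivalences of graded algebras. They showed in \cite{AO13} that nothing is lost for cluster categories of trees, whereas a cluster category of type $\widetilde{A}$ can come from several derived equivalence classes. See also \cite{AG} for algebras attached to surfaces.

These examples are tied to one value of $n$. They are obtained by exchanging some generators with their duals, whose degrees depend on $n$, so that the same exchange produces a different dg algebra in each dimension. This leaves the following form of the problem of Amiot and Oppermann, which to our knowledge has not been treated before.

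\begin{question} \label{qu:main}
Let $A$ and $B$ be smooth finite-dimensional algebras. If $\Pi_n(A) \sim \Pi_n(B)$ for all large $n$, or even for all $n$, does it follow that $A \sim B$?
\end{question}

Our main theorem gives a negative answer, and shows that the completions do not even determine the algebra up to finitely many possibilities.

\begin{theorem} \label{th:main}
Over any field, there is an infinite sequence $A_2, A_3, \ldots$ of smooth finite-dimensional algebras, each with six simple modules, such that $A_i \not\sim A_j$ for $i \ne j$ and
\begin{align} \label{eq:same}
 \Pi_n(A_i) \sim \Pi_n(A_j),
 \qquad
 \Triv_n(A_i) \sim \Triv_n(A_j)
\end{align}
for all $i$, $j$ and all $n \in \bZ$. There is also a pair of algebras of dimension $24$, each with four simple modules, having the same properties.
\end{theorem}

In particular, the generalized cluster categories of these algebras are equivalent in every dimension.

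There are three steps in the proof. The first is the equivalence
\begin{align} \label{eq:step1}
 \Pi_n(R \ltimes M) \sim \Pi_n \bigl( R \ltimes (\Theta_R \otimes_R M[n-1]) \bigr)
\end{align}
for a smooth and proper dg algebra $R$ and a bimodule $M$ such that $M$ and $DM$ have vanishing tensor squares. The algebra on the right still depends on $n$.

The second step removes this dependence. We take $R = C \otimes \Lambda$, where $\Lambda$ is a Nakayama algebra with a spherical simple module, and choose $M$ so that conjugation by the spherical twist shifts it. The shift in \eqref{eq:step1} can then be undone by a derived equivalence, and what remains is a twist by the Serre functor of $C$.

The third step is to detect this twist. The Coxeter polynomial does not see it, but the reduction of the Euler form modulo a suitable prime does.

The algebras in Theorem \ref{th:main} carry gradings which cannot be removed by shifting the projective modules, and this is unavoidable. Call a $\bZ$-grading of a finite-dimensional algebra $A$ \emph{inner} if there are orthogonal idempotents $e_1, \ldots, e_r$ of degree zero with sum $1$ and integers $d_1, \ldots, d_r$ such that $e_i A e_j$ is concentrated in degree $d_i - d_j$.

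\begin{theorem} \label{th:positive}
Let $A$ and $B$ be smooth finite-dimensional algebras, and assume that every $\bZ$-grading of $A$ is inner. If $\Pi_n(A) \sim \Pi_n(B)$ or $\Triv_n(A) \sim \Triv_n(B)$ for one integer $n \ne 0, 1$, then $A \sim B$.
\end{theorem}

The hypothesis holds when $k$ is algebraically closed and $\HH^1(A) = 0$. Theorem \ref{th:positive} is a counterpart for Calabi--Yau completions of the result on trees in \cite{AO13}, with no restriction on the global dimension. Its proof follows the idea of transporting gradings along equivalences, which appears in \cite{Ro, AO14}.

Section \ref{sc:koszul} contains the facts on Koszul duality that we need. The three steps in the proof of Theorem \ref{th:main} are carried out in Sections \ref{sc:flip}, \ref{sc:twist}, and \ref{sc:euler}. Theorem \ref{th:positive} is proved in Section \ref{sc:positive}.

\section{Koszul duality for trivial extensions} \label{sc:koszul}

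Modules are right modules unless stated otherwise. Tensor products over dg algebras and the complexes $\hom$ are derived, and an unadorned $\otimes$ is over $k$. A dg algebra or a module is \emph{proper} if its total cohomology is finite-dimensional. If $R$ is smooth, then every proper module or bimodule over $R$ is perfect. If $R$ is smooth and proper, then the bimodule $DR$ represents the Serre functor, and
\begin{align} \label{eq:theta}
 \Theta_R \simeq \hom_R(DR, R) \simeq \hom_{R^\op}(DR, R)
\end{align}
is its inverse. For an $R$-bimodule $N$, we set $N^\vee \coloneqq \hom_R(N,R)$ and write $R \ltimes N$ for the split square-zero extension.

An additional grading preserved by the differential will be called a \emph{weight} grading, with shifts denoted by $(Z \langle j \rangle)_i = Z_{i+j}$. The algebra $R \ltimes N$ has a weight grading with $N$ in weight one. For a weight-graded module $Z$ over a weight-graded dg algebra $T$, let
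\begin{align}
 \grend_T(Z) \coloneqq \bigoplus_j \hom^{\mathrm{gr}}_T(Z, Z \langle j \rangle),
\end{align}
computed with a graded cofibrant resolution of $Z$. We will use three elementary facts:
\begin{itemize}
 \item If $Z$ is perfect, then $\grend_T(Z) \simeq \hom_T(Z,Z)$.
 \item If $Z$ and $Z'$ generate the same thick subcategory of the derived category of graded modules, then $\grend_T(Z) \sim \grend_T(Z')$.
 \item A dg algebra $\cE$ whose cohomology lies in weights $0$ and $1$ is quasi-isomorphic to $\cE_0 \ltimes \cE_1$, through $\cE \leftarrow \cE_{\ge 0} \to \cE_{\ge 0} / \cE_{\ge 2}$. The same holds for weights $0$ and $-1$.
\end{itemize}

The lemmas in this section are standard. We include their proofs since the gradings will matter. The first one goes back to Rickard \cite{Ri89, Ri91}.

\begin{lemma} \label{lm:conj}
Let $G$ be an $(R',R)$-bimodule inducing a Morita equivalence. For any $R$-bimodule $N$, one has
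\begin{align}
 R \ltimes N \sim R' \ltimes \hom_R(G, G \otimes_R N).
\end{align}
In particular, $R \ltimes N \sim R \ltimes (G \otimes_R N \otimes_R G^{-1})$ for an invertible $R$-bimodule $G$, and $\Triv_n$ preserves Morita equivalence of proper dg algebras.
\end{lemma}

\begin{proof}
The module $G \otimes_R (R \ltimes N)$ is a compact generator. Its graded endomorphism algebra is $\hom_R(G,G) \simeq R'$ in weight $0$, is $\hom_R(G, G \otimes_R N)$ in weight $1$, and is acyclic in other weights. The last claim follows from $\hom_R(G, G \otimes_R DR) \simeq DR'$.
\end{proof}

\begin{lemma} \label{lm:koszul}
If an $R$-bimodule $N$ is perfect as a right module, then
\begin{align}
 \grend_{R \ltimes N}(R) \simeq T_R(N^\vee[-1]).
\end{align}
\end{lemma}

\begin{proof}
We may assume that $N$ is a cofibrant bimodule. Set $T = R \ltimes N$ and
\begin{align}
 P = \bigoplus_{j \ge 0} (N[1])^{\otimes_R j} \otimes_R T,
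\end{align}
and add to the differential of $P$ the map which multiplies the last factor $N[1]$ into $T$. Then $P$ is a graded cofibrant resolution of $R$. The algebra $R$ acts on $P$ from the left, and $\Hom_R(N[1],R)$ acts by contraction with the first tensor factor. This gives a homomorphism of dg algebras from the tensor algebra of a cofibrant resolution of $N^\vee[-1]$ to $\grend_T(R)$. In weight $-j$, its composite with the quasi-isomorphism induced by $P \to R$ is the natural map $(N^\vee[-1])^{\otimes_R j} \to ((N[1])^{\otimes_R j})^\vee$. This is a quasi-isomorphism because $N$ is right perfect.
\end{proof}

\begin{corollary} \label{cr:koszul}
For a smooth and proper dg algebra $A$, one has
\begin{align}
 \grend_{\Triv_n(A)}(A) &\simeq \Pi_n(A), \label{eq:koszul1} \\
 \hom_{\Pi_n(A)}(A,A) &\simeq \Triv_n(A). \label{eq:koszul2}
\end{align}
\end{corollary}

\begin{proof}
The first formula follows from Lemma \ref{lm:koszul} and \eqref{eq:theta}. For the second, write $\Pi = \Pi_n(A)$ and grade it by the tensor degree. The module $A$ is the cone of $\Theta_A[n-1] \otimes_A \Pi \to \Pi$. Hence it is perfect, and the cohomology of $\grend_\Pi(A)$ lies in weights $0$ and $-1$, with components $A$ and $(\Theta_A[n])^\vee \simeq DA[-n]$.
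\end{proof}

\begin{lemma} \label{lm:square}
Let $R$ be smooth and proper, and let $M$ be a proper $R$-bimodule with $M \otimes_R M \simeq 0$. Then $A = R \ltimes M$ is smooth and proper, the $A$-module $R$ generates $\perf A$, and
\begin{align}
 R \ltimes M \sim R \ltimes M^\vee[-1].
\end{align}
\end{lemma}

\begin{proof}
The projection $T_R(M) \to A$ is a quasi-isomorphism. Hence the diagonal bimodule of $A$ is the cone of a map $A \otimes_R M \otimes_R A \to A \otimes_R A$. Both terms are perfect, since $M$ and $R$ are perfect $R$-bimodules. Thus $A$ is smooth, and the proper module $R$ is perfect. Conversely, $A$ is an extension of $R$ by $M$, and the $A$-module $M$ is the restriction of a perfect $R$-module along $A \to R$. So $R$ is a generator. Its endomorphism algebra is $T_R(M^\vee[-1])$ by Lemma \ref{lm:koszul}, and $M^\vee \otimes_R M^\vee \simeq (M \otimes_R M)^\vee \simeq 0$.
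\end{proof}

\section{Twisting a bimodule by the Serre functor} \label{sc:flip}

In this section, $R$ is a smooth and proper dg algebra and $M$ is a proper $R$-bimodule satisfying
\begin{align} \label{eq:square}
 M \otimes_R M \simeq 0,
 \qquad
 DM \otimes_R DM \simeq 0.
\end{align}
Fix $n \in \bZ$ and set
\begin{align}
 A \coloneqq R \ltimes M,
 \qquad
 A' \coloneqq R \ltimes DM[-n].
\end{align}
Both are smooth and proper by Lemma \ref{lm:square}. For ordinary algebras and $n=0$, the first assertion below is the classical isomorphism of trivial extensions studied in \cite{Wa, FP}.

\begin{proposition} \label{pr:flip}
One has $\Triv_n(A) \simeq \Triv_n(A')$ and $\Pi_n(A) \sim \Pi_n(A')$.
\end{proposition}

\begin{proof}
Write
\begin{align}
 T \coloneqq \Triv_n(A) = R \oplus M \oplus DM[-n] \oplus DR[-n],
\end{align}
and give the four summands the weights $(0,0)$, $(1,0)$, $(0,1)$, and $(1,1)$. Apart from the actions of $R$, the only non-zero products are the two natural pairings between $M$ and $DM[-n]$ with values in $DR[-n]$. The algebra $\Triv_n(A')$ has the same description with $DDM$ in place of $M$. Hence the biduality map gives a quasi-isomorphism $T \to \Triv_n(A')$. The second weight on $T$ is the standard weight grading of $\Triv_n(A)$, and the first is that of $\Triv_n(A')$.

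Let $\cE = \bigoplus_{i,j} \cE_{i,j}$ be the graded endomorphism algebra of the $T$-module $R$ with respect to both weights, and let $\cE'$ be the one with respect to the second weight alone. By Lemma \ref{lm:square}, the modules $R$ and $A$ generate the same thick subcategory of $A$-modules, and therefore of $T$-modules graded by the second weight. It follows from \eqref{eq:koszul1} that
\begin{align}
 \cE' \sim \Pi_n(A).
\end{align}
It also follows that each weight component of $\cE'$ is proper, because each tensor power of $\Theta_A$ is proper.

Compute both algebras from one bigraded cofibrant resolution $Q \to R$. This gives an inclusion $\cE \to \cE'$ of dg algebras. Since $R$ is concentrated in one weight, composition with $Q \to R$ identifies the induced map on cohomology with
\begin{align}
 \bigoplus_j \bigoplus_i H^p(\cE_{i,j}) \to \bigoplus_j \prod_i H^p(\cE_{i,j}).
\end{align}
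For each $j$, the product on the right is finite-dimensional, so this map is an isomorphism. Therefore $\cE \sim \Pi_n(A)$. Exchanging the two weights gives $\cE \sim \Pi_n(A')$.
\end{proof}

\begin{corollary} \label{cr:serre}
Set $A'' \coloneqq R \ltimes (\Theta_R \otimes_R M[n-1])$. Then $\Pi_n(A) \sim \Pi_n(A'')$ and $\Triv_n(A) \sim \Triv_n(A'')$.
\end{corollary}

\begin{proof}
By \eqref{eq:theta}, there are isomorphisms of bimodules
\begin{align} \label{eq:dual}
 \hom_R(DM, R) \simeq \hom_{R^\op}(DR, M) \simeq \Theta_R \otimes_R M.
\end{align}
Lemma \ref{lm:square} applied to $DM[-n]$ therefore gives $A' \sim A''$. The claim follows from Proposition \ref{pr:flip} and the Morita invariance of $\Pi_n$ and $\Triv_n$.
\end{proof}

\section{Spherical twists and independence of the dimension} \label{sc:twist}

For $d \ge 2$, consider the cyclic quiver with vertices $1, \ldots, d$ and arrows $a_i \colon i \to i+1$, where indices are read modulo $d$ and paths are composed from left to right. Let $\Lambda = \Lambda_d$ be the quotient of its path algebra by the relations
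\begin{align}
 a_1 a_2 = a_2 a_3 = \cdots = a_{d-1} a_d = 0.
\end{align}
It has a basis consisting of the idempotents $e_i$, the arrows $a_i$, and the path $a_d a_1$. The projective module $P_i = e_i \Lambda$ is uniserial, with composition factors $(i, i+1)$ for $i < d$ and $(d, 1, 2)$ for $i = d$, listed from the top. The injective modules $I_i = D(\Lambda e_i)$ are given by
\begin{align}
 I_1 \cong P_d / \operatorname{soc} P_d,
 \qquad
 I_2 \cong P_d,
 \qquad
 I_{i+1} \cong P_i \quad (2 \le i \le d-1).
\end{align}

Let $L$ be the simple right module at the vertex $1$. There are exact sequences
\begin{align}
 0 \to P_1 \to P_d \to \cdots \to P_2 \to P_1 \to L \to 0, \label{eq:proj} \\
 0 \to P_1 \to P_d \to \cdots \to P_2 \to I_2 \to I_1 \to 0. \label{eq:inj}
\end{align}
Every other simple module occurs as a syzygy in \eqref{eq:proj}. So $\Lambda$ has finite global dimension, and it is smooth since its semisimple quotient is $k^d$. The sequence \eqref{eq:inj} is an injective resolution of $P_1$, and $P_2, \ldots, P_d$ are injective with socles different from $L$. It follows that
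\begin{align} \label{eq:spherical}
 \hom_\Lambda(L,L) \simeq k \oplus k[-d],
 \qquad
 \hom_\Lambda(L,\Lambda) \simeq DL[-d].
\end{align}
In other words, $L$ is a $d$-spherical object.

Define a left module $X$, a right module $Y$, and a bimodule $W$ by
\begin{align}
 X \coloneqq DL,
 \qquad
 Y \coloneqq P_2,
 \qquad
 W \coloneqq X \otimes Y.
\end{align}

\begin{lemma} \label{lm:W}
The bimodule $W$ has the following properties:
\begin{enumerate}
 \item $W \otimes_\Lambda W \simeq 0$ and $DW \otimes_\Lambda DW \simeq 0$.
 \item $\Theta_\Lambda \otimes_\Lambda W \simeq W[-d]$.
 \item $J \otimes_\Lambda W \otimes_\Lambda J^{-1} \simeq W[d-1]$ for an invertible bimodule $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
One has $Y \otimes_\Lambda X = e_2 X = 0$ and $DX \otimes_\Lambda DY \simeq D \hom_\Lambda(L, P_2) \simeq 0$. Since $DW = DY \otimes DX$, this proves (1). As in \eqref{eq:dual}, one has $\Theta_\Lambda \otimes_\Lambda X \simeq \hom_\Lambda(L, \Lambda)$, so (2) follows from \eqref{eq:spherical}.

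Let $J$ be the kernel of the surjection $\Lambda \to \End_k(L) = X \otimes L$. For $Z \in \perf \Lambda$, the module $Z \otimes_\Lambda J$ is the fiber of the coevaluation map $Z \to D \hom_\Lambda(Z,L) \otimes L$. Thus $- \otimes_\Lambda J$ is the dual twist along the spherical object $L$, which is an equivalence by \cite[Proposition 2.10]{ST}. By \eqref{eq:proj}, one has $L \otimes_\Lambda X \simeq k \oplus k[d]$. Hence $J \otimes_\Lambda X$ is the fiber of a map $X \to X \oplus X[d]$ which is an isomorphism on $H^0$, so that $J \otimes_\Lambda X \simeq X[d-1]$. On the other side, $Y \otimes_\Lambda J = e_2 J = Y$. This proves (3).
\end{proof}

Now let $C$ be a smooth and proper dg algebra and $U$ be a proper $C$-bimodule. Define
\begin{align} \label{eq:AU}
 A_d(C,U) \coloneqq (C \otimes \Lambda_d) \ltimes (U \otimes W).
\end{align}
By Lemma \ref{lm:W}(1), the bimodule $M = U \otimes W$ over $R = C \otimes \Lambda_d$ satisfies \eqref{eq:square} for every $U$. In particular, $A_d(C,U)$ is smooth and proper. It is an ordinary finite-dimensional algebra if $C$ and $U$ are concentrated in degree zero.

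\begin{proposition} \label{pr:independent}
One has $A_d(C,U) \sim A_d(C,U[d-1])$. For $U' \coloneqq \Theta_C^{\otimes_C (d-1)} \otimes_C U$ and every $n \in \bZ$, one has
\begin{align}
 \Pi_n(A_d(C,U)) \sim \Pi_n(A_d(C,U')),
 \qquad
 \Triv_n(A_d(C,U)) \sim \Triv_n(A_d(C,U')).
\end{align}
\end{proposition}

\begin{proof}
The first claim follows from Lemma \ref{lm:conj} with $G = C \otimes J$ and Lemma \ref{lm:W}(3). Since $\Theta_R \simeq \Theta_C \otimes \Theta_\Lambda$, Corollary \ref{cr:serre} and Lemma \ref{lm:W}(2) show that the Morita classes of $\Pi_n$ and $\Triv_n$ do not change when $U$ is replaced by $\Theta_C \otimes_C U[n-1-d]$. After $d-1$ such replacements, we reach $U'[(d-1)(n-1-d)]$. The shift is a multiple of $d-1$, so it can be removed by the first claim.
\end{proof}

\begin{remark}
Although we do not need it, there is a geometric way to think about Proposition \ref{pr:independent}. The algebra $A_d(k,k)$ is gentle, and its surface in the sense of \cite{LP} is a torus with one boundary component. Shifting $U$ changes the winding number of the line field along one curve. A Dehn twist along a curve meeting it once, whose winding number is $\pm(d-1)$, changes it back. This action of Dehn twists on line fields underlies the derived equivalences constructed in \cite{LP}.
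\end{remark}

\section{Euler forms of the twisted algebras} \label{sc:euler}

\subsection{A derived invariant}

Let $A$ be a finite-dimensional algebra of finite global dimension whose semisimple quotient is a product of copies of $k$. Its Cartan matrix $\mathbf{a} = (\dim e_i A e_j)_{i,j}$ represents the Euler form on the Grothendieck group. A derived equivalence replaces $\mathbf{a}$ by $g \mathbf{a} g^\tp$ for an invertible integer matrix $g$. Hence, for any field $\bF$, unrelated to $k$, and any $t \in \bF$, the number
\begin{align}
 \rho_t(A) \coloneqq \rank_\bF (\mathbf{a} + t \mathbf{a}^\tp)
\end{align}
is a derived invariant.

Let $C$ be the path algebra of the quiver with two vertices and $r$ parallel arrows, and set
\begin{align}
 c = \begin{pmatrix} 1 & r \\ 0 & 1 \end{pmatrix},
 \qquad
 s \coloneqq c^{-1} c^\tp = \begin{pmatrix} 1-r^2 & -r \\ r & 1 \end{pmatrix}.
\end{align}
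For a proper bimodule $U$, let $[U]$ be the matrix of the Euler characteristics of $e_i U e_j$. One has $[C] = c$, $[DC] = cs$, and $[U \otimes_C V] = [U] c^{-1} [V]$. Hence the $m$-th tensor power of $DC$ has the matrix $c s^m$ for every $m \in \bZ$. Note also that $(c s^m)^\tp = c s^{1-m}$.

Let $\lambda$ be the Cartan matrix of $\Lambda_d$, let $\mu = (\dim e_i W e_j)_{i,j}$, and put
\begin{align}
 G_d(x,z) \coloneqq \lambda + x \mu + z \lambda^\tp + z x^{-1} \mu^\tp.
\end{align}
If $U$ is an ordinary bimodule with $[U] = c s^m$, then the Cartan matrix of $A_d(C,U)$ is $\mathbf{a} = c \otimes \lambda + c s^m \otimes \mu$, so that
\begin{align}
 (c^{-1} \otimes 1)(\mathbf{a} + t \mathbf{a}^\tp)
 = 1 \otimes \lambda + s^m \otimes \mu + t s \otimes \lambda^\tp + t s^{1-m} \otimes \mu^\tp.
\end{align}
Suppose that $s$ has distinct eigenvalues $\sigma$ and $\sigma^{-1}$ in $\bF$. Diagonalizing $s$ and taking $t = \sigma^{-1}$, we obtain
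\begin{align} \label{eq:rank}
 \rho_{\sigma^{-1}}(A_d(C,U)) = \rank G_d(\sigma^m, 1) + \rank G_d(\sigma^{-m}, \sigma^{-2}).
\end{align}

\subsection{The case $d=2$}

Here one has
\begin{align}
 \lambda = \begin{pmatrix} 1 & 1 \\ 1 & 2 \end{pmatrix},
 \quad
 \mu = \begin{pmatrix} 1 & 2 \\ 0 & 0 \end{pmatrix},
 \quad
 G_2(x,z) = \begin{pmatrix} 1+z+x+z x^{-1} & 1+z+2x \\ 1+z+2 z x^{-1} & 2+2z \end{pmatrix},
\end{align}
and $\det G_2(x,z) = (1-z)^2$. Take $r=1$, and set
\begin{align}
 B \coloneqq A_2(C,C),
 \qquad
 B' \coloneqq A_2(C,DC).
\end{align}
Both algebras have four simple modules and dimension $3 \cdot 5 + 3 \cdot 3 = 24$. Since $\Theta_C \otimes_C DC \simeq C$, Proposition \ref{pr:independent} shows that $\Pi_n(B) \sim \Pi_n(B')$ and $\Triv_n(B) \sim \Triv_n(B')$ for every $n$.

Over $\bF = \bF_4$, an eigenvalue $\sigma$ of $s$ is a primitive cube root of unity. The second summand in \eqref{eq:rank} is $2$, since $\sigma^{-2} \ne 1$. In characteristic two, one has
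\begin{align}
 G_2(x,1) = \begin{pmatrix} x + x^{-1} & 0 \\ 0 & 0 \end{pmatrix}.
\end{align}
The algebras $B$ and $B'$ correspond to $m=0$ and $m=1$. Therefore $\rho_{\sigma^{-1}}(B) = 2$ and $\rho_{\sigma^{-1}}(B') = 3$, so that $B \not\sim B'$. This proves the last assertion of Theorem \ref{th:main}.

\subsection{The case $d=3$}

Here one has
\begin{align}
 \lambda = \begin{pmatrix} 1&1&0 \\ 0&1&1 \\ 1&1&1 \end{pmatrix},
 \quad
 \mu = \begin{pmatrix} 0&1&1 \\ 0&0&0 \\ 0&0&0 \end{pmatrix},
 \quad
 G_3(x,z) = \begin{pmatrix} 1+z & 1+x & x+z \\ z + z x^{-1} & 1+z & 1+z \\ 1 + z x^{-1} & 1+z & 1+z \end{pmatrix}.
\end{align}
Subtracting the third row from the second gives $\det G_3(x,z) = (1-z)^2(1+z)$. For $z=1$, the last two rows coincide, as do the last two columns, and the upper left $2 \times 2$ minor is $-(x-1)^2/x$. In odd characteristic, it follows that
\begin{align} \label{eq:G3}
 \rank G_3(x,1) =
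 \begin{cases}
  1 & x = 1, \\
  2 & x \ne 1.
 \end{cases}
\end{align}

Take $r=3$. The algebra $C$ is connected, hereditary, and of infinite representation type. Hence
\begin{align}
 U_q \coloneqq (\Theta_C[1])^{\otimes_C q},
\end{align}
whose underlying right module is the preprojective module $\tau^{-q} C$, has cohomology only in degree zero for all $q \ge 0$. We identify it with this cohomology and set
\begin{align}
 A_i \coloneqq A_3(C, U_{2^i}), \qquad i \ge 2.
\end{align}
These are smooth finite-dimensional algebras with six simple modules. Since $U_{q+2} \simeq \Theta_C^{\otimes_C 2} \otimes_C U_q[2]$, Proposition \ref{pr:independent} gives \eqref{eq:same}.

It remains to separate $A_i$ from $A_j$ for $j > i \ge 2$. The integers $v_l \coloneqq \tr s^{2^l}$ satisfy $v_0 = -7$ and $v_{l+1} = v_l^2 - 2$, so they are odd and greater than one for $l \ge 1$. Choose a prime $\ell$ dividing $v_{i-1}$, and let $\sigma \in \overline{\bF}_\ell$ be an eigenvalue of $s$. Then $\sigma^{2^{i-1}} + \sigma^{-2^{i-1}} = 0$, so that
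\begin{align}
 \sigma^{2^i} = -1,
 \qquad
 \sigma^{2^j} = 1.
\end{align}
In particular, $\sigma$ has order $2^{i+1} \ge 8$. Hence $\sigma \ne \sigma^{-1}$ and $\sigma^{-2} \ne \pm 1$, and the second summand in \eqref{eq:rank} is $3$. Since $[U_q] = c s^{-q}$ for even $q$, it follows from \eqref{eq:G3} that
\begin{align}
 \rho_{\sigma^{-1}}(A_i) = 5,
 \qquad
 \rho_{\sigma^{-1}}(A_j) = 4.
\end{align}
This completes the proof of Theorem \ref{th:main}.

\section{Algebras whose gradings are inner} \label{sc:positive}

\subsection{Rigid modules are gradable}

The following lemma is a version of a well-known principle; compare \cite{KMV} for modules over complete local rings.

\begin{lemma} \label{lm:gradable}
Let $T = \bigoplus_{j \ge 0} T_j$ be a weight-graded dg algebra such that each $T_j$ is proper. Let $Z$ be a perfect and proper $T$-module such that $\Hom(Z,Z[1]) = 0$ and $\dim \Hom(Z,P) < \infty$ for all $P \in \perf T$. Then $Z$ is isomorphic to the underlying module of a perfect graded module.
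\end{lemma}

\begin{proof}
Let $\widetilde{Z} = Z \otimes k[t^{\pm 1}]$ be the graded $T$-module with $Z \otimes t^i$ in weight $i$, on which $a \in T_j$ acts by $(z \otimes t^i) a = za \otimes t^{i+j}$. As an ungraded module, $Z$ is the cone of the endomorphism $t-1$ of $\widetilde{Z}$. This gives an exact sequence
\begin{align}
 \Hom(Z, \widetilde{Z}) \to \Hom(Z,Z) \to H \xrightarrow{t-1} H \to \Hom(Z,Z[1]) = 0,
\end{align}
where $H = \Hom(Z, \widetilde{Z}[1])$. The $k[t^{\pm 1}]$-module $H$ is finitely generated, since $Z$ is perfect and $H^*(\widetilde{Z})$ is finitely generated. Its surjective endomorphism $t-1$ is therefore injective, and the identity of $Z$ lifts to a map $Z \to \widetilde{Z}$. A graded semifree resolution of $\widetilde{Z}$ is a filtered union of finitely generated graded semifree submodules, and the lift factors through one of them because $Z$ is compact. Thus $Z$ is a direct summand of the underlying module of a perfect graded module $P$.

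The algebra $E = \End(P) = \bigoplus_j E_j$ is graded, and each $E_j$ is finite-dimensional. Let $e \in E$ be an idempotent with image $Z$. The spaces $Ee \cong \Hom(Z,P)$ and $eE \cong \Hom(P,Z)$ are finite-dimensional, so $EeE \subset \bigoplus_{|j| \le N} E_j$ for some $N$. The graded ideal $I$ generated by the homogeneous components of $e$ lies in the same range of weights. Hence $E' = E_0 + I$ is a finite-dimensional graded algebra containing $e$. A finite-dimensional $\bZ$-graded algebra whose degree zero part is local is itself local \cite[Section 3]{GG}. A complete set of primitive orthogonal idempotents of $E_0$ therefore remains primitive in $E'$, and $e$ is conjugate to a sum of some of them. The image of this sum is a graded summand of $P$ isomorphic to $Z$.
\end{proof}

\subsection{From completions to trivial extensions}

Let $A$, $B$, and $n$ be as in Theorem \ref{th:positive}, and suppose that $\Phi \colon \perf \Pi_n(A) \to \perf \Pi_n(B)$ is an equivalence. The algebra $\Pi_n(B)$ is smooth and $n$-Calabi--Yau \cite[Theorem 4.8]{Ke11}. By \cite[Lemma 4.1]{Ke08}, this implies
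\begin{align}
 \Hom(Z,P) \cong D \Hom(P, Z[n])
\end{align}
for $Z$ proper and $P$ perfect. The module $Z = \Phi(A)$ is proper, since properness can be tested on any compact generator. It satisfies $\Hom(Z,Z[1]) = 0$ by \eqref{eq:koszul2}, because $n \ne 1$. So Lemma \ref{lm:gradable} provides a grading on $Z$. Only finitely many weight components of $Z$ are not acyclic, and each is a proper $B$-module. The filtration by weight thus shows that $\Phi(A) \in \thick(B)$.

The same argument gives $\Phi^{-1}(B) \in \thick(A)$. Hence $\Phi$ restricts to an equivalence $\thick(A) \simeq \thick(B)$. By \eqref{eq:koszul2}, this means that $\Triv_n(A) \sim \Triv_n(B)$.

\subsection{From trivial extensions to derived categories}

Now suppose that $\Triv_n(A) \sim \Triv_n(B)$, and set $T = \Triv_n(B)$. There is a generator $Z$ of $\perf T$ such that $\Hom(Z,Z[i])$ vanishes for $i \ne 0, n$. Since $n \ne 0$, one has $\End(Z) \cong A$. Since $n \ne 1$, we may take $Z$ to be graded by Lemma \ref{lm:gradable}. This gives a $\bZ$-grading on $A$, which is inner by assumption. After decomposing $Z$ by the idempotents in the definition of an inner grading and shifting the weights of the summands, we may assume that $\End(Z)$ lies in weight zero.

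Since $DT \cong T \langle 1 \rangle [n]$ as graded bimodules, the category of perfect graded $T$-modules has the Serre functor $\bS = \langle 1 \rangle [n]$. By Serre duality, $\Hom(Z,Z[n])$ lies in weight one. Therefore
\begin{align}
 \Hom^{\mathrm{gr}}(Z, \bS^j Z[i]) \cong
 \begin{cases}
  A & (i,j) = (0,0), \\
  DA & (i,j) = (0,1), \\
  0 & \text{otherwise}.
 \end{cases}
\end{align}
In other words, the objects $\bS^j Z$ for $j \in \bZ$ have no morphisms of non-zero degree between them, and form a copy of the repetitive category $\widehat{A}$. They generate the derived category $\cD$ of graded $T$-modules. Indeed, a graded module which is right orthogonal to all their shifts is right orthogonal to all shifts of $Z$ as an ungraded module, and so vanishes. By \cite[Section 9.2]{Ke94}, the category $\cD$ is equivalent to the derived category of $\widehat{A}$.

Under this equivalence, $D^b(\module \widehat{A})$ corresponds to the graded modules $V$ for which
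\begin{align}
 \bigoplus_{i,j} \Hom^{\mathrm{gr}}(Z, V \langle j \rangle [i]) \cong \bigoplus_i \Hom(Z, V[i])
\end{align}
is finite-dimensional. These are exactly the proper graded modules, since $Z$ generates $\perf T$. Writing $\cD_{\mathrm{pr}}$ and $\cD_{\mathrm{c}}$ for the subcategories of proper and of compact objects in $\cD$, we obtain
\begin{align} \label{eq:happel}
 \cD_{\mathrm{pr}} / \cD_{\mathrm{c}}
 \simeq D^b(\module \widehat{A}) / K^b(\operatorname{proj} \widehat{A})
 \simeq \underline{\module}\, \widehat{A}
 \simeq D^b(\module A).
\end{align}
The second equivalence is the description of the stable category of a Frobenius category as a Verdier quotient \cite{KV, Ri89}. The third is Happel's theorem \cite[Theorem II.4.9]{Ha}, which applies because $A$ has finite global dimension.

The left-hand side of \eqref{eq:happel} does not involve $Z$. The same argument with $T$ in place of $Z$ identifies it with $D^b(\module B)$. Hence $A \sim B$, and Theorem \ref{th:positive} is proved.

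\begin{remark}
Suppose that $k$ is algebraically closed and $\HH^1(A) = 0$. Then every $\bZ$-grading of $A$ is inner. To see this, we may assume that $A$ is connected. Choose a complete set of primitive orthogonal idempotents $e_i$ of degree zero, and non-zero homogeneous elements of the spaces $e_i A e_j$ forming a spanning tree. Subtract an inner grading so that these elements have degree zero. If the resulting grading is non-trivial, divide it by the greatest common divisor of its degrees. Its Euler derivation is then non-zero in any characteristic, and is diagonalizable. By assumption, it equals $[z,-]$ for some $z$, which commutes with all $e_i$ and hence is the sum of an element $\sum_i z_i e_i$ with $z_i \in k$ and a nilpotent element of $\bigoplus_i e_i A e_i$. The only eigenvalue of $[z,-]$ on $e_i A e_j$ is $z_i - z_j$, and the tree forces all $z_i$ to be equal. So the derivation vanishes, which is a contradiction.
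\end{remark}

\end{document}
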